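# A short proof of the density theorem for polynomial interpolation in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antezana, Marzo and Ortega-Cerdà proved that the density of an interpolating family for polynomials on a smooth convex domain is at most the equilibrium measure. We prove this directly from the definition of that measure. We multiply the Lagrange polynomials by Gaussians and bound the dimension of their span with the sub-mean value inequality. The proof uses no separation or Carleson condition, no off-diagonal kernel estimate, and no convergence theorem for Bergman measures. It applies to every convex body.

## 1. Introduction

### Notation

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $n$ variables, and let $N_k=\dim\mathcal P_k\sim k^n/n!$. Write $\|p\|_K=\sup_K|p|$, and let $m$ be Lebesgue measure on $\mathbb C^n$.

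The *Green function* $G$ of a compact set $K\subset\mathbb C^n$ is the upper semicontinuous regularization of
$$\sup\Big\{\frac{\log^+|p|}{\deg p}:\ \deg p\ge1,\ \|p\|_K\le1\Big\}.$$
Thus, by definition,
$$|p|\le\|p\|_K\,e^{kG}\quad\text{on }\mathbb C^n,\qquad p\in\mathcal P_k.\tag{1}$$
We call $K$ *regular* if $G$ is locally bounded and vanishes on $K$. Then $G$ is plurisubharmonic (psh), and the *equilibrium measure* of $K$ is $\mu_{eq}=\operatorname{MA}(G)$.

Here $\operatorname{MA}$ is the Monge–Ampère operator of Bedford and Taylor [BT, Kl]. On locally bounded psh functions it is determined by
$$\operatorname{MA}(u)=n!\Big(\frac2\pi\Big)^n\det\Big(\frac{\partial^2u}{\partial z_i\partial\bar z_j}\Big)\,dm\quad\text{for smooth }u,\tag{2}$$
$$u_j\downarrow u\quad\Longrightarrow\quad\operatorname{MA}(u_j)\to\operatorname{MA}(u)\ \text{ weakly}.\tag{3}$$
We also use the textbook facts that $\mu_{eq}$ is a probability measure and gives no mass to the zero set of a nonzero polynomial [BT, Kl].

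For a measure $\mu$ on $K$, let $R_k(x,y)$ be the reproducing kernel of $\mathcal P_k\subset L^2(\mu)$. Put
$$\beta_k(x)=R_k(x,x),\qquad \kappa_{k,\lambda}=R_k(\cdot,\lambda)/\sqrt{\beta_k(\lambda)}.$$
A family of finite sets $\Lambda_k\subset K$ is *interpolating* if, for some $C$ independent of $k$ and all scalars $c_\lambda$,
$$\frac1C\sum_{\lambda\in\Lambda_k}|c_\lambda|^2\le\Big\|\sum_{\lambda\in\Lambda_k}c_\lambda\kappa_{k,\lambda}\Big\|_{L^2(\mu)}^2\le C\sum_{\lambda\in\Lambda_k}|c_\lambda|^2.\tag{4}$$

### The theorem

**Theorem 1.** *Let $K\subset\mathbb R^n$ be a compact convex set with nonempty interior and let $\mu$ be Lebesgue measure on $K$. Alternatively, let $K$ be the unit ball and let $d\mu=d\mu_a=(1-|x|^2)^{a-1/2}dx$, where $a\ge0$. If the finite sets $\Lambda_k\subset K$ satisfy the left inequality in (4), then*
$$\limsup_{k\to\infty}\frac{\#(\Lambda_k\cap E)}{N_k}\le\mu_{eq}(E)\tag{5}$$
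*for every closed set $E\subset\mathbb R^n$ and for every open Euclidean ball $E\subset\mathbb R^n$.*

This contains the main theorem of Antezana, Marzo and Ortega-Cerdà [AMO, Theorem 9] and its weighted version, the interpolation half of [AMO, Theorem 10]. They assume a smooth boundary and both inequalities in (4).

### Previous work

The proof in [AMO] is the simplest one I know of. It follows the transport method of Lev and Ortega-Cerdà [LO]. Berman and Ortega-Cerdà [BO] had used that method for sampling in convex domains and for interpolation on real algebraic varieties. The proof in [AMO] combines:

1. sharp two-sided estimates for $\beta_k$ up to the boundary [BO];
2. the localized kernels of Petrushev and Xu [PX];
3. a separation theorem and a characterization of Carleson measures in an anisotropic metric;
4. an off-diagonal estimate for $R_k$ [BO] and a Wasserstein estimate;
5. the theorem of Berman, Boucksom and Witt Nyström [BBW] that $N_k^{-1}\beta_k\,\mu\to\mu_{eq}$, which rests on the differentiability of the Monge–Ampère energy at equilibrium.

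Since then, Finski [Fi] has proved off-diagonal concentration for general Bernstein–Markov measures. Huang [H] has found the local limits of $R_k$ on symmetric convex bodies and studied sampling at critical density. He also obtains the limiting distribution of the nodes from [BBW].

### What is new

We use none of items 1–5. They are replaced by a direct proof of the following statement.

**Theorem 2.** *Let $K\subset\mathbb C^n$ be a regular compact set and let $\Lambda_k\subset K$ be finite. Suppose that for each $\lambda\in\Lambda_k$ there is $\ell_\lambda\in\mathcal P_k$ with*
$$\ell_\lambda(\lambda)=1,\qquad \ell_\lambda=0\ \text{ on }\Lambda_k\setminus\{\lambda\},\qquad\|\ell_\lambda\|_K\le A_k,$$
*where $A_k=e^{o(k)}$. Then (5) holds for every closed set $E\subset\mathbb C^n$.*

The individual devices are known.

- Counting the dimension of a concentrated space is Landau's method [La].
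- Multiplying Lagrange functions by peak functions appears in [MO, LO].
- A Gaussian factor is combined with a perturbed Green function in [BO], to bound $\beta_k$ from below.
- Lemma 3 is the standard local holomorphic Morse inequality [Bn, Be].
- Lemma 4 is also standard; see [Kl, BLPW].

Both lemmas are proved in full below. The new step is to count in a complex neighbourhood of $E$, with a smoothed Green function as the weight. Smoothing costs an arbitrarily small exponential factor, and the Gaussian absorbs that cost. The Monge–Ampère density then appears as the reciprocal of a Gaussian integral.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives further consequences.

## 2. Proof of Theorem 2

**Lemma 3.** *Let $\varphi$ be smooth and strictly psh on $\mathbb C^n$, and let $U$ be a nonempty compact set. Put*
$$D=\{z:\operatorname{dist}(z,U)<1\},\qquad\|f\|_k^2=\int_D|f|^2e^{-2k\varphi}\,dm.$$
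*There are continuous functions $b_1\ge b_2\ge\dots>0$ on $U$ such that $n!\int_Ub_k\,dm\to\operatorname{MA}(\varphi)(U)$ and*
$$|f(z)|^2e^{-2k\varphi(z)}\le k^n\,b_k(z)\,\|f\|_k^2\tag{6}$$
*for all entire functions $f$ and all $z\in U$.*

*Proof.* By Taylor's formula there is $c>0$ such that, for $z\in U$ and $|w|<1$,
$$\varphi(z+w)\le\operatorname{Re}h_z(w)+H_z(w)+c|w|^3.$$
Here $h_z$ is a holomorphic polynomial of degree at most two with $h_z(0)=\varphi(z)$, and $H_z(w)=\sum_{i,j}\varphi_{z_i\bar z_j}(z)\,w_i\bar w_j$ is positive definite.

The function $F(w)=f(z+w)e^{-kh_z(w)}$ is holomorphic. Hence $|F(0)|^2$ is at most the mean of $|F|^2$ over each circle $\{e^{i\theta}w\}$. Since $H_z(w)+c|w|^3$ is constant on these circles,
$$|F(0)|^2\int_{|w|<1}e^{-2k(H_z(w)+c|w|^3)}\,dm\le\int_{|w|<1}|F(w)|^2e^{-2k(H_z(w)+c|w|^3)}\,dm\le\|f\|_k^2 .$$
Substituting $w=\zeta/\sqrt k$ on the left gives (6), with
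$$\frac1{b_k(z)}=\int_{|\zeta|<\sqrt k}e^{-2H_z(\zeta)-2c|\zeta|^3/\sqrt k}\,dm(\zeta).$$
As $k\to\infty$ this increases to $\int_{\mathbb C^n}e^{-2H_z}dm=(\pi/2)^n/\det H_z$. Dominated convergence and (2) give the limit of $n!\int_Ub_k\,dm$. ∎

*Proof of Theorem 2.* Replacing $E$ by $E\cap K$, we may assume that $E$ is a nonempty compact subset of $K$. Fix $\eta>0$ and put
$$U=\{z\in\mathbb C^n:\operatorname{dist}(z,E)\le\eta\}.$$

**Step 1: the weight.** Convolution of $G$ with a radial mollifier of radius $\delta$ gives smooth psh functions that decrease to $G$ as $\delta\downarrow0$. For every $t>0$, the set $\{G<t\}$ is an open neighbourhood of $K$. So we can choose smooth psh functions $v_j\downarrow G$ with $v_j\le\eta^2/(2j)$ on $K$. The functions
$$\varphi_j=v_j+|z|^2/j$$
are smooth and strictly psh, and they also decrease to $G$.

Fix $j$, and write $\varepsilon=1/j$, $v=v_j$ and $\varphi=\varphi_j$. Thus
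$$v\ge G\ \text{ on }\mathbb C^n,\qquad v\le\varepsilon\eta^2/2\ \text{ on }K.\tag{7}$$
Take $D$, $\|\cdot\|_k$ and $b_k$ from Lemma 3, and let $B=\max_Ub_1$.

**Step 2: a space concentrated on $U$.** For $\lambda\in\Lambda_k\cap E$ define the entire function
$$f_\lambda(z)=\ell_\lambda(z)\exp\Big(k\varepsilon\Big(2\sum_iz_i\bar\lambda_i-|\lambda|^2\Big)\Big).$$
Completing the square gives
$$|f_\lambda(z)|\,e^{-k\varphi(z)}=|\ell_\lambda(z)|\,e^{-kv(z)}\,e^{-k\varepsilon|z-\lambda|^2}.\tag{8}$$
Evaluation at the nodes shows that the $f_\lambda$ are linearly independent, as are the $\ell_\lambda$. So the span $S_k$ of the $f_\lambda$ has dimension
$$d_k=\#(\Lambda_k\cap E)\le N_k.$$

Let $f=\sum c_\lambda f_\lambda\in S_k$ with $\|f\|_k\le1$. We have $f(\lambda)=c_\lambda f_\lambda(\lambda)$, so (8), (7) and (6) give
$$|c_\lambda|=e^{kv(\lambda)}\,|f(\lambda)|\,e^{-k\varphi(\lambda)}\le e^{k\varepsilon\eta^2/2}\sqrt{Bk^n}.$$
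By (1) and (7), $|\ell_\lambda|e^{-kv}\le A_k$ everywhere. If $z\notin U$, then $|z-\lambda|>\eta$ for every $\lambda\in E$. Summing (8) therefore gives
$$|f(z)|\,e^{-k\varphi(z)}\le\tau_k:=N_kA_k\sqrt{Bk^n}\;e^{-k\varepsilon\eta^2/2},\qquad z\notin U.\tag{9}$$
Since $A_k=e^{o(k)}$, we have $\tau_k\to0$.

**Step 3: the count.** Let $e_1,\dots,e_{d_k}$ be an orthonormal basis of $S_k$ for $\|\cdot\|_k$. Then
$$\sum_i|e_i(z)|^2=\max\{|f(z)|^2:\ f\in S_k,\ \|f\|_k\le1\}.$$
Using (6) on $U$ and (9) on $D\setminus U$, we get
$$d_k=\int_D\sum_i|e_i|^2e^{-2k\varphi}\,dm\le k^n\int_Ub_k\,dm+\tau_k^2\,m(D).$$
Divide by $N_k\sim k^n/n!$. By Lemma 3,
$$\limsup_{k\to\infty}\frac{d_k}{N_k}\le\operatorname{MA}(\varphi_j)(U).$$
The left side depends on neither $j$ nor $\eta$. Since $U$ is compact, (3) gives $\limsup_j\operatorname{MA}(\varphi_j)(U)\le\mu_{eq}(U)$. Finally, $\mu_{eq}(U)\downarrow\mu_{eq}(E)$ as $\eta\downarrow0$. ∎

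## 3. Proof of Theorem 1

It remains to check the hypotheses of Theorem 2.

**Lemma 4.** *Let $K$ and $\mu$ be as in Theorem 1. Then $K$ is regular, and there are constants $M_k=e^{o(k)}$ such that $\|p\|_K\le M_k\|p\|_{L^2(\mu)}$ for all $p\in\mathcal P_k$.*

*Proof.* Each $x\in K$ lies in a nondegenerate parallelepiped $Q\subset K$. Indeed, choose linearly independent vectors $u_1,\dots,u_n$ with $x+u_i\in K$, and take $Q=x+\sum_i[0,1/n]\,u_i$. Use affine coordinates $\zeta$ in which $Q=[-1,1]^n$.

Let $g(\xi)=\log|\xi+\sqrt{\xi^2-1}|\ge0$ for $\xi\in\mathbb C$. By the maximum principle, a polynomial $q$ of degree at most $k$ in one variable satisfies $|q|\le\|q\|_{[-1,1]}\,e^{kg}$. Applying this in each variable gives $G\le\sum_i g(\zeta_i)$. The right side is continuous and vanishes at $x$. Hence $K$ is regular.

For $x\in K$ and $0<t\le1$, put $K_{x,t}=(1-t)x+tK\subset K$. There is a constant $s$ such that
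$$\mu(K_{x,t})\ge t^s\mu(K)\,c_0\tag{10}$$
for some $c_0>0$. For Lebesgue measure this holds with $s=n$. The same is true for $\mu_a$ with $a\le1/2$, whose density is at least $1$. For $a>1/2$, concavity gives $1-|(1-t)x+ty|^2\ge t(1-|y|^2)$ for $y\in K$, so (10) holds with $s=n+a-1/2$.

Now fix $\varepsilon>0$. Choose $0<r\le\operatorname{diam}K$ so that $G<\varepsilon$ on the $r$-neighbourhood of $K$ in $\mathbb C^n$. Let $p\in\mathcal P_k$ and $x\in K$ satisfy $|p(x)|=\|p\|_K=1$. By (1) and Cauchy's estimate, the derivatives of $p$ in unit directions are at most $e^{\varepsilon k}/r$ on $K$. Hence
$$|p|\ge\tfrac12\ \text{ on }K_{x,t},\qquad t=\frac{r\,e^{-\varepsilon k}}{2\operatorname{diam}K}.$$
By (10), $\|p\|_{L^2(\mu)}^2\ge c_\varepsilon e^{-s\varepsilon k}$, where $c_\varepsilon>0$ is independent of $p$ and $k$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.* Fix $\lambda\in\Lambda_k$. Let $q$ be the component of $\kappa_{k,\lambda}$ orthogonal to the kernels at the other points of $\Lambda_k$. The left inequality in (4) gives $\|q\|_{L^2(\mu)}^2\ge1/C$.

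By the reproducing property, $q$ vanishes on $\Lambda_k\setminus\{\lambda\}$, and
$$q(\lambda)=\sqrt{\beta_k(\lambda)}\,\langle q,\kappa_{k,\lambda}\rangle=\sqrt{\beta_k(\lambda)}\,\|q\|_{L^2(\mu)}^2.$$
The inequality $|p(\lambda)|^2\le\beta_k(\lambda)\|p\|^2_{L^2(\mu)}$ with $p=1$ gives $\beta_k(\lambda)\ge1/\mu(K)$. So $\ell_\lambda=q/q(\lambda)$ satisfies
$$\|\ell_\lambda\|_K\le M_k\|\ell_\lambda\|_{L^2(\mu)}\le M_k\sqrt{C\mu(K)}=e^{o(k)}.$$
Theorem 2 now gives (5) for closed sets.

For an open ball, apply this to its closure. The boundary sphere lies in the zero set of a quadratic polynomial, so it has $\mu_{eq}$-measure zero. ∎

**Remark.** In the same way, (5) holds for every Borel set whose boundary in $\mathbb R^n$ is $\mu_{eq}$-null. A remark in [AMO] allows arbitrary open sets, but some condition is needed. The Gauss–Legendre nodes on $[-1,1]$ are interpolating, and the nodes of all degrees lie in an open set of arbitrarily small equilibrium measure.

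## 4. Further consequences

The results of this section are known, and Theorem 1 does not depend on them. Theorem 2 shortens their proofs as well.

**Corollary 5** (cf. [BBW]). *If $\#\Lambda_k=N_k$ in Theorem 2, then $N_k^{-1}\sum_{\lambda\in\Lambda_k}\delta_\lambda\to\mu_{eq}$ weakly.*

*Proof.* All these measures are probability measures. For such measures, (5) for all closed sets is equivalent to weak convergence. ∎

Fekete points maximize the modulus of the Vandermonde determinant, so Cramer's rule gives $A_k=1$ for them. Thus Section 2 also proves the equidistribution of Fekete points on regular compact subsets of $\mathbb C^n$.

The next statement is due to Berman and Ortega-Cerdà [BO] for smooth domains. It includes the sampling half of [AMO, Theorem 10].

**Corollary 6.** *Let $K$ and $\mu$ be as in Theorem 1. Suppose the finite sets $\Lambda_k\subset K$ are sampling, that is,*
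$$\frac1C\sum_{\lambda\in\Lambda_k}\frac{|p(\lambda)|^2}{\beta_k(\lambda)}\le\|p\|_{L^2(\mu)}^2\le C\sum_{\lambda\in\Lambda_k}\frac{|p(\lambda)|^2}{\beta_k(\lambda)},\qquad p\in\mathcal P_k.$$
*Then $\liminf_k\#(\Lambda_k\cap W)/N_k\ge\mu_{eq}(W)$ for every open set $W\subset\mathbb R^n$.*

*Proof.* The left inequality with $p=1$ gives $\sum_\lambda1/\beta_k(\lambda)\le C\mu(K)$. The right inequality and Lemma 4 then give
$$\|p\|_K\le C\sqrt{\mu(K)}\,M_k\,\|p\|_{\Lambda_k},\qquad p\in\mathcal P_k.$$
Following [BCLSV], choose $N_k$ points of $\Lambda_k$ that maximize the modulus of the Vandermonde determinant. The maximum is nonzero because restriction to $\Lambda_k$ is injective on $\mathcal P_k$. By Cramer's rule, the Lagrange polynomials of these points are bounded by $1$ on $\Lambda_k$, and hence by $e^{o(k)}$ on $K$. By Corollary 5 these subsets of $\Lambda_k$ equidistribute, which gives the claim. ∎

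Finally we recover [AMO, Theorem 14]. Stronger results are now known [H]. For this statement only, we use two external theorems, both also used in [AMO].

- **Kroó–Lubinsky** [KL, Theorem 1.7] (see also [H]). For $\mu_a$, uniformly for $x$ in compact subsets of the open ball and for $u,v$ in bounded subsets of $\mathbb R^n$,
$$\frac{R_k(x+u/k,\,x+v/k)}{R_k(x,x)}\longrightarrow\frac1{|T_x|}\int_{T_x}e^{i(u-v)\cdot\xi}\,d\xi,$$
where $T_x$ is an ellipsoid depending continuously on $x$.
- **Fuglede** [Fu]. If $n\ge2$, there is no infinite orthogonal family of exponentials in $L^2$ of a ball in $\mathbb R^n$. By a linear change of variables, the same holds for an ellipsoid.

**Corollary 7.** *Let $n\ge2$ and $a\ge0$. For all large $k$, the space $\mathcal P_k\subset L^2(\mu_a)$ has no orthogonal basis of reproducing kernels at points of the ball.*

*Proof.* Suppose that $\Lambda_k$ gives such a basis for infinitely many $k$. We work along these $k$. The sets $\Lambda_k$ satisfy (4) and have $N_k$ points, so they equidistribute by Theorem 1 and the proof of Corollary 5. The unit sphere is $\mu_{eq}$-null. Hence there are $c>0$ and a closed cube $Q$ in the open ball with $\#(\Lambda_k\cap Q)\ge ck^n$ for large $k$.

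Divide $Q$ into $2^n$ equal closed cubes, keep one containing the most nodes, and repeat. The resulting cubes shrink to a point $x_k$, and the $j$-th cube contains at least $c(k/2^j)^n$ nodes. List the nodes in order of distance from $x_k$ as $x_k+u_{k,l}/k$, for $l=1,2,\dots$. Taking the largest $j$ with $c(k/2^j)^n\ge l$ shows that
$$|u_{k,l}|\le2(l/c)^{1/n}\operatorname{diam}Q\qquad\text{for }l\le ck^n.$$

Pass to a diagonal subsequence with $x_k\to x\in Q$ and $u_{k,l}\to u_l$ for every $l$. Since $R_k$ vanishes at pairs of distinct nodes, the Kroó–Lubinsky limit gives
$$\int_{T_x}e^{i(u_l-u_{l'})\cdot\xi}\,d\xi=0\qquad\text{for all }l\ne l'.$$
This contradicts Fuglede's theorem. ∎
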